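\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}

\title[Polarized relations can stop at any dimension]{The polarized partition relation for saturated linear orders can stop at any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang lifted Laver's polarized partition theorem for the rationals to the $\kappa$-saturated linear order of size $\kappa$, assuming that $\kappa$ is measurable after adding many Cohen subsets to it. His proof goes through a tail cone version of the Halpern--L\"auchli theorem. We determine all the ways in which the truth of these two statements can depend on the dimension. From a weakly compact cardinal, which is optimal, we force the polarized relation to hold up to any prescribed dimension and to fail with $\kappa$ colors in all higher ones. The tail cone theorem can be stopped independently, at any dimension that Zhang's implication allows. In these models the ordinary Halpern--L\"auchli theorem holds in every dimension, and a supercompact $\kappa$ can be kept supercompact.
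\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

A linear order is \emph{$\kappa$-saturated} when there is a point strictly between any two of its subsets $A<B$ of size less than $\kappa$. Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. Order $2^{<\kappa}$ by placing the extensions of $s^\frown 0$ below $s$ and those of $s^\frown 1$ above $s$. The result, $\Q_\kappa$, is the unique $\kappa$-saturated order of size $\kappa$ (see \cite{DLM}). Its order type is $\eta_\kappa$.

We write $\Pol(n,\kappa)$ for the relation with $n$ rows
\[
\begin{pmatrix}\eta_\kappa\\ \vdots\\ \eta_\kappa\end{pmatrix}\to
\begin{pmatrix}\eta_\kappa\\ \vdots\\ \eta_\kappa\end{pmatrix}^{1,\dots,1}_{<\kappa,\,n!}.
\]
It says that every coloring of $\Q_\kappa^n$ with fewer than $\kappa$ colors takes at most $n!$ values on some product of $n$ sets of type $\eta_\kappa$. We say that $\Pol(n,\kappa)$ \emph{fails strongly} if some $f:\Q_\kappa^n\to\kappa$ takes all $\kappa$ values on every such product. The Halpern--L\"auchli theorem $HL$ and its tail cone version $HL^{tc}$ are stated in Definition~\ref{def:HL}. Our result is the following.

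\begin{thm}\label{main}
Let $\kappa$ be weakly compact and let $0\le c\le d\le\omega$. There is a $\kappa$-c.c.\ poset of size $\kappa$ forcing that $\kappa$ is weakly compact and that, for all $1\le n<\omega$:
\begin{enumerate}
\item $\Pol(n+1,\kappa)$ holds if $n\le d$, and fails strongly if $n>d$;
\item $HL^{tc}(n,{<}\kappa,\kappa)$ holds if $n\le c$, and $HL^{tc}(n,2,\kappa)$ fails if $n>c$;
\item $HL(n,\delta,\kappa)$ holds for every $\delta<\kappa$.
\end{enumerate}
If $\kappa$ is supercompact, the poset can be chosen to preserve this.
\end{thm}

For the rationals, the polarized relation was proved by Galvin in dimension $2$ and by Laver \cite{Laver} in general. Zhang \cite[Theorems 1.1 and 3.1]{Zhang} obtained $HL^{tc}(n,{<}\kappa,\kappa)$ and $\Pol(n+1,\kappa)$ when $\kappa$ is measurable after forcing with $Add(\kappa,\lambda)$, where $\lambda\to(\kappa)^{2n}_{2^\kappa}$. This hypothesis can be forced from GCH and a $(\kappa+2n+1)$-strong cardinal. He also showed in ZFC \cite[Section 4]{Zhang} that $HL^{tc}(n,{<}\kappa,\kappa)$ implies $\Pol(n+1,\kappa)$, that the factorial bound cannot be lowered, and, using theorems of Todorcevic and Jensen, that $\Pol(2,\kappa)$ makes $\kappa$ weakly compact in $L$.

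Both statements pass to lower dimensions. (Add a dummy factor. For $\Pol$, let the color also record the order of the entries in a fixed well-ordering of type $\kappa$.) So Theorem~\ref{main} realizes every pattern of truth values that Zhang's implication leaves open, and it does so from the optimal hypothesis.

Zhang asked whether $HL^{tc}(1,\delta,\kappa)$, or the polarized relation, follows from a large cardinal hypothesis on $\kappa$. The case $c=d=0$ shows that neither follows from supercompactness, even together with the Halpern--L\"auchli theorem in all dimensions. Remark~\ref{VP} treats stronger hypotheses. The case $c=0$, $d=\omega$ shows that Zhang's implication has no converse.

The study of these principles at uncountable cardinals began with Shelah \cite{Shelah}, who adapted Harrington's forcing proof of the classical theorem. D\v{z}amonja, Larson and Mitchell \cite{DLM} applied his result to the unpolarized relation for $\Q_\kappa$, and observed that a small forcing destroys that relation. Dobrinen and Hathaway \cite{DH1,DH2} developed the version for several trees and proved that small forcing preserves $HL$ and $HL^{tc}$. Hence small forcing does not settle Zhang's questions. Dobrinen and Shelah \cite{DS} studied failures of related principles at cardinals that are not weakly compact, using non-reflecting stationary sets among other tools.

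There are two problems to overcome. The first is that non-reflecting stationary sets do not exist at a weakly compact cardinal. We use instead a set of $n$-tuples of nodes which is nonstationary along each tuple of branches, but meets every product of perfect trees. A Bernstein-style diagonalization turns such a set into a strong coloring of $\Q_\kappa^{n+1}$. Our tuples will be independent over an intermediate model, and we make them nonstationary along branches by shooting clubs.

The second problem is to keep the lower dimensions. We follow the Harrington--Shelah argument in the form given by Zhang, where conditions are copied along a product of trees. Because of the clubs, our forcing is not closed. We get past limit stages by arranging that $n$ branches never produce $n+1$ independent functions. The dichotomy used for this is modeled on the familiar analysis of degrees in products of Sacks forcing. For related coverings by graphs of $n$-ary functions, see \cite{AG}. The gap between $c$ and $d$ comes from a version of the Sacks property.

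Section~\ref{sec:col} constructs the colorings. Section~\ref{sec:force} defines the forcing and proves the negative assertions. Section~\ref{sec:tc} proves the positive assertions about trees, and Section~\ref{sec:pol} deduces the polarized relation.

We now fix terminology, with $\kappa$ inaccessible. A \emph{tree} is a nonempty subset $T$ of $\kappa^{<\kappa}$ closed under initial segments. We write $\sqsubseteq$ for the tree order, $\hgt(t)$ for the length of $t$, and $T(\alpha)$ and $T({<}\alpha)$ for the nodes of length $\alpha$ and of length less than $\alpha$. A tree is \emph{nice} if its levels have size less than $\kappa$, it is closed under unions of chains of length less than $\kappa$, and every node has two incomparable extensions. A \emph{level tuple} is a tuple of nodes of equal height. Tuples are restricted and extended coordinatewise.

\begin{definition}\label{def:strong}
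Let $T$ be nice and let $\langle\ell_\xi:\xi<\kappa\rangle$ be strictly increasing. A \emph{strong subtree} with these levels is a set $T'=\bigcup_{\xi<\kappa}T'(\xi)$, where $T'(\xi)\subseteq T(\ell_\xi)$ consists of exactly one extension of each \emph{cell} of stage $\xi$. The cells are defined as follows.
\begin{itemize}
\item The only cell of stage $0$ is the root of $T$.
\item The cells of stage $\xi+1$ are the immediate successors in $T$ of the nodes of $T'(\xi)$.
\item The cells of a limit stage $\xi$ are the unions of the chains that consist of one node from each $T'(\xi')$, $\xi'<\xi$.
\end{itemize}
\end{definition}

As is customary, the trees in the next definition are nice trees in which every node has at least two immediate successors. The downward closure of a strong subtree of such a tree is nice.

\begin{definition}[\cite{DH1,Zhang}]\label{def:HL}
$HL(n,\delta,\kappa)$ says that for all trees $T_0,\dots,T_{n-1}$ and every coloring $f$ of their level tuples with $\delta$ colors, there are strong subtrees $T'_k\subseteq T_k$ with common levels on whose level tuples $f$ is constant.

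$HL^{tc}(n,{<}\kappa,\kappa)$ says that for all trees $T_0,\dots,T_{n-1}$ and all colorings $f_i$ ($i<\kappa$) of their level tuples, where $f_i$ has $\delta_i<\kappa$ colors, there are strong subtrees $T'_k\subseteq T_k$ with common levels $\ell_\xi$ such that
\[
f_i(\bar t)=f_i(\bar t\res\ell_{i+1})\qquad\text{whenever } i<\xi<\kappa\text{ and }\bar t\in\textstyle\prod_{k<n}T'_k(\xi).
\]
$HL^{tc}(n,\delta,\kappa)$ is the case where every $\delta_i$ equals $\delta$.
\end{definition}

\section{Strong colorings from non-reflecting sets of tuples}\label{sec:col}

This section is in ZFC. Except in Lemma~\ref{embed} and Corollary~\ref{inL}, $\kappa$ is inaccessible.

\begin{definition}
Let $S$ be a set of level $n$-tuples from $\kappa^{<\kappa}$ whose heights $\alpha$ satisfy $|V_\alpha|=\alpha>\omega$.
\begin{enumerate}
\item $S$ is \emph{non-reflecting} if $\{\alpha<\beta:\bar y\res\alpha\in S\}$ is nonstationary in $\beta$ whenever $\beta<\kappa$ is inaccessible and $\bar y$ is a level $n$-tuple of height $\beta$.
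\item $S$ is \emph{rich} in nice trees $U_0,\dots,U_{n-1}$ if $|S\cap\prod_kU_k(\alpha)|=2^\alpha$ for stationarily many $\alpha<\kappa$.
\end{enumerate}
\end{definition}

We need a standard transversal lemma.

\begin{lem}\label{transversal}
Let $W$ be a set of uncountable strong limit cardinals that is nonstationary in every inaccessible cardinal. If $|x_\alpha|=\alpha$ for $\alpha\in W$, then there are pairwise distinct $i_\alpha\in x_\alpha$.
\end{lem}

\begin{proof}
It is enough to well-order $W$ so that each $\alpha$ has fewer than $\alpha$ predecessors. We use induction on $\theta=\sup\{\alpha+1:\alpha\in W\}$. If $W$ has a largest element, put it first and order the rest by induction.

Otherwise, for nonempty $W$, $\theta$ is a strong limit cardinal. Choose a club $D\subseteq\theta$ of infinite cardinals. If $\theta$ is regular, take $D$ disjoint from $W$. If $\mu=\mathrm{cf}(\theta)<\theta$, take $D$ of order type $\mu$ with minimum $\mu^+$. List first $W\cap\min D$, then $W\cap D$, and then the blocks $W\cap(\gamma,\gamma')$ between consecutive points of $D$, in increasing order of $\gamma$. Order $W\cap\min D$ and each block by induction. An element of $W\cap D$ exceeds $\mu^+$ and has at most $\mu^+$ predecessors. An element of $(\gamma,\gamma')$ has at most $\gamma$ predecessors outside its block.
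\end{proof}

\begin{lem}\label{predict}
Let $S$ be a non-reflecting set of $n$-tuples. There is $F:\kappa\times(\kappa^{<\kappa})^n\to\kappa$ with the following property. Suppose that $S$ is rich in $U_0,\dots,U_{n-1}$, that $X\in[\kappa]^\kappa$, and that $\gamma_i<\kappa$ and $g_i:\prod_kU_k(\gamma_i)\to\kappa$ are given for $i\in X$. Then there are $\alpha<\kappa$ and $\bar b\in\prod_kU_k(\alpha)$ such that for every $\bar y$ extending $\bar b$ there is $i\in X$ with
\[
\gamma_i<\alpha\quad\text{and}\quad F(i,\bar y)=g_i(\bar y\res\gamma_i).
\]
\end{lem}

\begin{proof}
Let $|V_\alpha|=\alpha$. A \emph{task at $\alpha$} consists of
\begin{itemize}
\item trees $u_0,\dots,u_{n-1}\subseteq V_\alpha$ of height $\alpha$ such that $2^\alpha$ tuples of cofinal branches through them lie in $S$;
\item a set $x\in[\alpha]^\alpha$;
\item for each $i\in x$, an ordinal $\gamma_i<\alpha$ and an ordinal-valued function $g_i\in V_\alpha$ on $\prod_ku_k(\gamma_i)$.
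\end{itemize}
There are at most $2^\alpha$ tasks at $\alpha$. So we can assign to each task a tuple in $S$ of cofinal branches through its trees, with different tasks receiving different tuples.

Given $\bar y\in(\kappa^{<\kappa})^n$, let $W$ be the set of $\alpha\le\min_k\hgt(y_k)$ such that $\bar y\res\alpha$ was assigned to a task. Let $x_\alpha$ be the set occurring in that task. Since $S$ is non-reflecting, Lemma~\ref{transversal} gives distinct $i_\alpha\in x_\alpha$. For $i=i_\alpha$ put $F(i,\bar y)=g_i(\bar y\res\gamma_i)$, using the data of that task. Let all other values of $F$ be $0$.

Given data as in the statement, richness provides an $\alpha$ such that the trees $U_k({<}\alpha)$, the set $X\cap\alpha$ and the $\gamma_i,g_i$ for $i\in X\cap\alpha$ form a task. Take the tuple $\bar b$ assigned to it.
\end{proof}

Call $e:2^{<\kappa}\to2^{<\kappa}$ an \emph{embedding} if $e(s)^\frown j\sqsubseteq e(t)$ whenever $s^\frown j\sqsubseteq t$. Embeddings preserve the order of $\Q_\kappa$. For inaccessible $\kappa$, the downward closure of the range of an embedding is a nice tree.

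\begin{lem}\label{embed}
If $Y\subseteq\Q_\kappa$ has type $\eta_\kappa$, then there is an embedding $e$ such that every $e(s)$ has an extension in $Y$.
\end{lem}

\begin{proof}
For a nonempty open interval $J$ of $Y$, let $t_J$ be the longest common initial segment of its members. As $J$ has no endpoints, for each $j<2$ the members of $J$ extending $t_J{}^\frown j$ include a nonempty open interval. Choose intervals $J_s$ for $s\in2^{<\kappa}$ by recursion, taking $J_{s^\frown j}\subseteq J_s$ to consist of extensions of $t_{J_s}{}^\frown j$. At limit lengths, saturation gives a nonempty open interval inside all the earlier ones. Put $e(s)=t_{J_s}$.
\end{proof}

\begin{thm}\label{colorings}
Let $S$ be a non-reflecting set of $n$-tuples.
\begin{enumerate}
\item If $S$ is rich in all nice trees $U_0,\dots,U_{n-1}\subseteq2^{<\kappa}$, then $\Pol(n+1,\kappa)$ fails strongly.
\item Let $T$ be a tree as in Definition~\ref{def:HL}. If $S$ is rich in the downward closures of any $n$ strong subtrees of $T$, then $HL^{tc}(n,2,\kappa)$ fails.
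\end{enumerate}
\end{thm}

\begin{proof}
Take $F$ from Lemma~\ref{predict}.

(1) Identify the first factor $\Q_\kappa$ with $\kappa$. Let $X\in[\kappa]^\kappa$, let $Y_0,\dots,Y_{n-1}$ have type $\eta_\kappa$, and let $\xi<\kappa$. By Lemma~\ref{embed} there are nice trees $U_k$ all of whose nodes have extensions in $Y_k$. Apply Lemma~\ref{predict} with $\gamma_i=0$ and $g_i$ taking the value $\xi$. Extend the resulting $\bar b$ to $\bar y\in\prod_kY_k$. Then $F(i,\bar y)=\xi$ for some $i\in X$.

(2) Put $f_i(\bar y)=\min\{F(i,\bar y),1\}$. Suppose that strong subtrees $T'_k$ with levels $\ell_\xi$ satisfy the conclusion of $HL^{tc}$. Apply Lemma~\ref{predict} to their downward closures, with $X=\kappa$, $\gamma_i=\ell_{i+1}$ and $g_i=1-f_i$. Extend $\bar b$ to a level tuple $\bar y$ of the $T'_k$. For some $i$ with $\ell_{i+1}<\hgt(\bar y)$ we get $f_i(\bar y)=1-f_i(\bar y\res\ell_{i+1})$, a contradiction.
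\end{proof}

Before turning to forcing, we record what this method gives outright.

\begin{cor}\label{inL}
If $\kappa$ is not (strongly) Mahlo, or if $V=L$, then $\Pol(2,\kappa)$ fails strongly.
\end{cor}

\begin{proof}
Suppose first that $\kappa$ is inaccessible. A nice $U\subseteq2^{<\kappa}$ contains the range of an embedding, so $|U(\alpha)|=2^\alpha$ for club many $\alpha$. If $\kappa$ is not Mahlo, fix a club of singular $\alpha$ with $|V_\alpha|=\alpha$, and let $S$ consist of all binary sequences with length in this club. The club is bounded below each inaccessible $\beta<\kappa$, so Theorem~\ref{colorings} applies.

If $V=L$, then for singular $\alpha$ with $|V_\alpha|=\alpha$ let $\gamma(\alpha)<\alpha^+$ be least such that $\alpha$ is singular in $L_{\gamma(\alpha)}$. Let $S$ be the union of the sets $2^\alpha\setminus L_{\gamma(\alpha)}$. It is rich in every nice $U\subseteq 2^{<\kappa}$. If $\beta$ is inaccessible and $y\in2^\beta$, then by condensation, for club many $\alpha<\beta$ the sequence $y\res\alpha$ belongs to a level of $L$ in which $\alpha$ is regular. So $S$ is non-reflecting.

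Now suppose that $\kappa$ is not a strong limit. Let $\mu$ be least with $2^\mu=\kappa$, so that $2^{<\mu}<\kappa$. A task is now a triple $(e\res2^{<\mu},x,\xi)$, where $e$ is an embedding, $\xi<\kappa$ and $x\in[\kappa]^{<\kappa}$. If $\kappa=\nu^+$ we require $|x|=\nu$, and otherwise $|x|>\sup_{s\in2^{<\mu}}\hgt(e(s))$. There are $\kappa$ tasks. Assign to them distinct nodes, each of the form $\bigcup_{\zeta<\mu}e(b\res\zeta)$ for some $b\in2^\mu$.

For each $y\in2^{<\kappa}$, the sets $x$ of the tasks assigned to initial segments of $y$ have distinct representatives. Indeed, if $\kappa=\nu^+$ there are at most $\nu$ of them, and otherwise we can choose in order of height. Let $f(i,y)$ be the color $\xi$ of the task represented by $i$, if there is one. By Lemma~\ref{embed}, $f$ takes every value on $X\times Y$ whenever $|X|=\kappa$ and $Y$ has type $\eta_\kappa$.
\end{proof}

\section{The forcing}\label{sec:force}

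Fix a weakly compact $\kappa$, parameters $c\le d\le\omega$, and a club $K\subseteq\kappa$. The choice of $K$ matters only for preserving supercompactness. Let $E$ be the set of inaccessible, non-Mahlo members of $K$, computed in $V$. It is stationary, since the least inaccessible limit point of a club is not Mahlo.

We define an Easton support iteration $\PP=\PP_\kappa$. We write $G$ for a generic filter and $G_\alpha$ for its restriction to $\PP_\alpha$.
\begin{itemize}
\item At $\alpha\in E$, force with $Add(\alpha,2^\alpha)$, computed in $V[G_\alpha]$.
\item At a Mahlo $\beta\in K$, force with the lottery sum \cite{Hamkins} of the trivial poset and a poset $\R_\beta$ defined below. That is, the generic filter selects one of the two and is generic for it.
\item At all other stages, force with the trivial poset.
\end{itemize}

The poset $\R_\beta$ will be smaller than the next inaccessible, and $(\nu+1)$-strategically closed for all $\nu<\beta$. So the standard theory of Easton iterations \cite[Section 7]{Cummings} applies to $\PP$, and inductively to its initial segments. Write $M_\alpha=(V_\alpha)^{V[G]}$.

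\begin{fact}\label{easton}
Let $\mu<\kappa$, and let $\mu^*$ be the least inaccessible above $\mu$. Then $|\PP_{\mu+1}|<\mu^*$, and over $V[G_{\mu+1}]$ the rest of the iteration is $(\nu+1)$-strategically closed for all $\nu<\mu^*$. Hence every inaccessible $\alpha\le\kappa$ remains inaccessible, and $M_\alpha=(V_\alpha)^{V[G_\alpha]}$. If $\beta\le\kappa$ is Mahlo, then $\PP_\beta\subseteq V_\beta$ is $\beta$-c.c.
\end{fact}

Put $\sigma(\zeta)=2^{|\zeta|+\aleph_0}$, computed in $V[G]$, or equivalently in $V[G_\alpha]$ for any inaccessible $\alpha>\zeta$.

\begin{definition}
Let $\alpha\in E$ and $1\le m<\omega$, and let $\bar y=(y_0,\dots,y_{m-1})$ be a tuple of functions from $\alpha$ to $\alpha$ in $V[G_{\alpha+1}]$.
\begin{enumerate}
\item $\bar y$ is \emph{independent} if $y_i\notin V[G_\alpha][\langle y_j:j\ne i\rangle]$ for every $i<m$.
\item $y_0$ is \emph{traceable} if there is $\langle F_\zeta:\zeta<\alpha\rangle\in V[G_\alpha]$ with $|F_\zeta|\le\sigma(\zeta)$ such that $y_0(\zeta)\in F_\zeta$ for all large enough $\zeta<\alpha$.
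\item $\bar y$ is \emph{forbidden} if it is independent and, in addition, either $m>d$, or $m>c$ and $y_0$ is not traceable.
\end{enumerate}
\end{definition}

We now define $\R=\R_\beta$, working in $V[G_\beta]$. Let $\lambda=(2^{\beth_\omega(\beta)})^+$. Then $\lambda^\beta=\lambda$, and $\lambda\to(\beta^+)^{2n}_{2^\beta}$ for all $n$ by the Erd\H{o}s--Rado theorem.

A \emph{precondition} is a function $p$ whose domain is a subset of $\lambda+\lambda$ of size less than $\beta$, with the following values. At a \emph{Cohen coordinate} $\varepsilon<\lambda$, $p(\varepsilon)\in\beta^{<\beta}$. At a \emph{club coordinate} $\varepsilon\ge\lambda$, $p(\varepsilon)$ is a closed bounded subset of $\beta$. Put $q\le p$ if $\dom q\supseteq\dom p$ and $q(\varepsilon)$ end-extends $p(\varepsilon)$ for all $\varepsilon\in\dom p$. Two preconditions are \emph{coherent} if at each common coordinate one value end-extends the other. In that case $p\wedge q$ denotes their coordinatewise union.

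We use explicit names for functions from $\beta$ to $\beta$. A \emph{code} for a poset of preconditions is a sequence $r=\langle r^\zeta:\zeta<\beta\rangle$, where $r^\zeta$ maps a maximal antichain of the poset into $\beta$. Its \emph{support} is the union of the domains of the members of these antichains. A precondition $p$ \emph{reads the value $v$ of $r$ at $\zeta$} if $p\le a$ for some $a$ with $r^\zeta(a)=v$.

By recursion we define posets $\R\res\varepsilon$ for $\lambda\le\varepsilon\le\lambda+\lambda$, and for each club coordinate $\varepsilon$ we choose a nonempty finite tuple $\bar r_\varepsilon$ of codes for $\R\res\varepsilon$. The conditions of $\R\res\varepsilon$ are the preconditions $p$ with domain contained in $\varepsilon$ that satisfy:
\begin{itemize}
\item[$(*)$] if $\rho\in\dom p$ is a club coordinate and $\alpha\in p(\rho)\cap E$, then $p$ reads every code in $\bar r_\rho$ at every $\zeta<\alpha$, and the resulting tuple of functions on $\alpha$ is not forbidden.
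\end{itemize}
Put $\R=\R\res(\lambda+\lambda)$.

By induction on $\varepsilon$, the union of two coherent conditions is a condition. So compatibility is the same as coherence, and a precondition reads at most one value of a code at each place. The $\Delta$-system lemma gives the $\beta^+$-c.c. Thus supports have size at most $\beta$, and there are $\lambda$ codes at each step. By bookkeeping, we arrange that every nonempty finite tuple of codes for a proper initial segment occurs as some $\bar r_\varepsilon$.

Call $I\subseteq\lambda+\lambda$ \emph{closed} if it contains the supports of the codes in $\bar r_\varepsilon$ for every club coordinate $\varepsilon\in I$. Initial segments are closed, and so are unions and intersections of closed sets. Every set of size at most $\beta$ lies in a closed set of size $\beta$. Let $\R_I=\{p\in\R:\dom p\subseteq I\}$. If $I$ is closed, then $(*)$ shows that $p\res I\in\R_I$ for all $p\in\R$. Hence the codes for $\R_I$ are exactly the codes for $\R$ with support contained in $I$. In particular, every nonempty finite tuple of codes for $\R$ is some $\bar r_\varepsilon$.

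A precondition has \emph{height} $\gamma$ if its Cohen values have length $\gamma$ and its club values have maximum $\gamma$. We use two operations.
\begin{itemize}
\item To \emph{raise} a condition to a sufficiently large successor ordinal $\gamma<\beta$, extend its Cohen values in any way to length $\gamma$ and add $\gamma$ to its club values. The result is a condition, because $\gamma\notin E$.
\item Suppose that a decreasing sequence of conditions, of limit length, has strictly increasing heights with supremum $\gamma<\beta$. Its \emph{limit} is the coordinatewise union, with $\gamma$ added to each club value. The limit satisfies $(*)$ for all $\alpha<\gamma$. So it is a condition if $\gamma\notin E$.
\end{itemize}

\begin{lem}\label{Rbasic}
For closed $I$ and $\nu<\beta$, the poset $\R_I$ is $(\nu+1)$-strategically closed. Moreover, $\R$ forces that for every finite tuple $\bar y$ of functions from $\beta$ to $\beta$, the set of $\alpha\in E\cap\beta$ such that $\bar y\res\alpha$ is forbidden is nonstationary.
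\end{lem}

\begin{proof}
The strategy is to raise conditions to strictly increasing heights above $\nu$, and to take limits at limit rounds. The height of such a limit is singular, so it is not in $E$.

For the second assertion, $\bar y$ is named by some $\bar r_\varepsilon$. The union of the values of the generic filter at $\varepsilon$ is a club, and by $(*)$ it avoids the set in question.
\end{proof}

This completes the definition of $\PP$. We need two consequences of the chain condition.

\begin{lem}\label{capture}
Let $\beta\le\kappa$ be Mahlo and let $B\subseteq M_\beta$ belong to $V[G_\beta]$. There is a club $C\subseteq\beta$ in $V$ such that $B\cap M_\alpha\in V[G_\alpha]$ for all $\alpha\in C$.
\end{lem}

\begin{proof}
Fix a name for $B$. By the $\beta$-c.c., we can choose in $V$, for each $\gamma<\beta$, an ordinal $h(\gamma)<\beta$ and a $\PP_{h(\gamma)}$-name for $B\cap M_\gamma$. Let $C$ be the set of limit ordinals closed under $h$.
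\end{proof}

\begin{lem}\label{reflect}
Suppose that $p\in\PP$ forces $\dot A\subseteq M_\kappa$ and $(M_\kappa,\in,\dot A)\models\psi$, where $\psi$ is $\Pi^1_1$. Then there are a Mahlo $\beta\in K$ with $p\in\PP_\beta$ and a $\PP_\beta$-name $\dot A_\beta$ such that $p$ forces:
\begin{enumerate}
\item $(M_\beta,\in,\dot A_\beta)\prec(M_\kappa,\in,\dot A)$;
\item in $V[G_\beta]$, the structure $(M_\beta,\in,\dot A_\beta)$ satisfies $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
For Mahlo $\beta\le\kappa$, every subset of $M_\beta$ in $V[G_\beta]$ has a name contained in $V_\beta$. The forcing relation for a first order formula about such names is first order over $V_\beta$, uniformly in $\beta$, with $\PP_\beta$ and the names as predicates. So we may assume that $\dot A\subseteq V_\kappa$, and the hypothesis is a $\Pi^1_1$ statement about $(V_\kappa,\in,\PP,\dot A,p)$.

Put $\dot A_\beta=\dot A\cap V_\beta$. By the $\kappa$-c.c.\ there is a club in $V$ all of whose Mahlo members are forced to satisfy (1). By $\Pi^1_1$-indescribability, the statement above reflects to a Mahlo member of this club that lies in $K$. This gives (2).
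\end{proof}

\begin{lem}\label{preserve}
$\PP$ preserves the weak compactness of $\kappa$. If $\kappa$ is supercompact, then $\PP$ preserves this for a suitable $K$.
\end{lem}

\begin{proof}
Suppose that $p$ forces $\dot T$ to be a $\kappa$-Aronszajn tree, and take $\beta$ from Lemma~\ref{reflect}. Let $G$ contain $p$ and select the trivial poset at $\beta$. A node on level $\beta$ gives a cofinal branch through $T({<}\beta)$. By Fact~\ref{easton} this branch lies in $V[G_\beta]$, contrary to the choice of $\beta$.

If $\kappa$ is supercompact, then by \cite{LaverInd} there is $g:\kappa\to\kappa$ such that for every cardinal $\theta\ge\kappa$ some $\theta$-supercompactness embedding $j:V\to N$ has $j(g)(\kappa)=\theta$. Let $K$ be the club of closure points of $g$. Given $\mu\ge\kappa$, take such a $j$ for $\theta=2^{\mu^{<\kappa}}$. Then $j(K)$ misses $(\kappa,\theta]$. Below the condition selecting the trivial poset at $\kappa$, the quotient $j(\PP)/G$ is therefore $(\theta+1)$-strategically closed in $N[G]$. The same is true in $V[G]$, since $N[G]$ is closed under $\theta$-sequences there. Force with the quotient over $V[G]$, lift $j$, and derive a normal fine measure on $(P_\kappa\mu)^{V[G]}$. The measure is a subset of a set of size $\theta$ in $V[G]$, so it belongs to $V[G]$.
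\end{proof}

\begin{thm}\label{negative}
In $V[G]$, $\Pol(n+1,\kappa)$ fails strongly for $n>d$, and $HL^{tc}(n,2,\kappa)$ fails for $n>c$.
\end{thm}

\begin{proof}
Let $S$ be the set of forbidden $n$-tuples. We first check that $S$ is non-reflecting. Let $\beta<\kappa$ be inaccessible and let $\bar y$ have height $\beta$. We may assume that $E\cap\beta$ is stationary, so that $\beta$ is a Mahlo member of $K$. We may also assume that the $y_k$ take values below $\beta$. Then $\bar y\in V[G_{\beta+1}]$. If $\R_\beta$ was selected at $\beta$, apply Lemma~\ref{Rbasic}. Otherwise $\bar y\in V[G_\beta]$, and Lemma~\ref{capture} gives $\bar y\res\alpha\in V[G_\alpha]$ for club many $\alpha<\beta$. Such restrictions are not independent.

Next let $U_0,\dots,U_{n-1}$ be nice trees. By Lemma~\ref{capture}, for club many $\alpha$ each $U_k({<}\alpha)$ is contained in $M_\alpha$, belongs to $V[G_\alpha]$, and has incomparable nodes above each of its nodes. The set $E$ remains stationary, by the $\kappa$-c.c. For $\alpha\in E$ in this club, $\prod_kU_k({<}\alpha)$ is an atomless ${<}\alpha$-closed poset of size $\alpha$ in $V[G_\alpha]$. It is thus forcing equivalent to $Add(\alpha,1)$. So stage $\alpha$ adds $2^\alpha$ distinct tuples of branches that are generic for it over $V[G_\alpha]$, and the value of $2^\alpha$ is the same in $V[G_\alpha]$ and $V[G]$. These tuples are independent by the product lemma. If $n>d$ they are forbidden, and Theorem~\ref{colorings}(1) applies.

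For $n>c$, consider the tree
\[
T=\{t\in\kappa^{<\kappa}: t(\zeta)<\sigma(\zeta)^+\text{ for all }\zeta<\hgt(t)\}.
\]
Suppose that the $U_k$ are downward closures of strong subtrees of $T$. Take $\alpha$ as above which is also a limit of levels of the first strong subtree. If $\zeta$ is such a level, each node of $U_0(\zeta)$ has $\sigma(\zeta)^+$ immediate successors in $U_0$. By density, a generic branch through $U_0({<}\alpha)$ is not traceable. So the generic tuples are again forbidden, and Theorem~\ref{colorings}(2) applies.
\end{proof}

\begin{remark}\label{VP}
This proof uses only that $\kappa$ is Mahlo, and it still works if the trivial poset is used at every Mahlo stage. Run that simpler iteration, with $c=d=0$, up to a Vop\v{e}nka cardinal $\theta$, taking $K=\theta$. Brooke-Taylor \cite{BT} proved that an Easton iteration of length $\theta$ of increasingly directed closed posets of size less than $\theta$ keeps $\theta$ Vop\v{e}nka. With Corollary~\ref{inL}, we obtain a model of Vop\v{e}nka's principle in which $\Pol(2,\kappa)$ fails strongly at every uncountable $\kappa=\kappa^{<\kappa}$.
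\end{remark}

\section{Tail cone homogeneity in low dimensions}\label{sec:tc}

\begin{thm}\label{positive}
In $V[G]$, the following hold for $1\le n<\omega$:
\begin{enumerate}[label=(\alph*)]
\item $HL(n,\delta,\kappa)$ for all $\delta<\kappa$;
\item $HL^{tc}(n,{<}\kappa,\kappa)$, if $n\le c$;
\item $HL^{tc}(n,{<}\kappa,\kappa)$ for the trees $T_0=\dots=T_{n-1}=2^{<\kappa}$, if $n\le d$.
\end{enumerate}
\end{thm}

Suppose that some condition forces $\dot A$ to code a counterexample, consisting of trees $T_k$ ($k<n$) and colorings $f_i$ with $\delta_i$ colors ($i<\kappa$). For (a), let all the $f_i$ be equal. Being a counterexample is a $\Pi^1_1$ property. Take $\beta$ from Lemma~\ref{reflect}, and fix a generic $G_\beta$ containing the condition.

We work in $V[G_\beta]$ for the rest of the section. By elementarity, $\dot A_\beta$ codes the trees $T_k({<}\beta)$ and the restrictions to them of the $f_i$ for $i<\beta$, and $\delta_i<\beta$ for these $i$. We will reach a contradiction by constructing homogeneous strong subtrees of height $\beta$. Write $\R=\R_\beta$.

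Fix maps $\pi_k:\beta^{<\beta}\to T_k({<}\beta)$ that preserve length and $\sqsubseteq$, and map the immediate successors of each $s$ onto those of $\pi_k(s)$. Then every extension of $\pi_k(s)$ in $T_k({<}\beta)$ is the image of an extension of $s$. For $\varepsilon<\lambda$, let $g_\varepsilon\in\beta^\beta$ be the function added by $\R$ at $\varepsilon$, and put $\pi_k(g_\varepsilon)=\bigcup_{\zeta<\beta}\pi_k(g_\varepsilon\res\zeta)$. This is forced to be a node on level $\beta$ of the full tree $T_k$.

After forcing with $\R$, the rest of $\PP$ is $(\lambda+1)$-strategically closed. So there is an $\R$-name $\dot p_{\mathrm{tail}}$ for a condition in it that decides all the values
\[
f_i\bigl(\pi_0(g_{u_0}),\dots,\pi_{n-1}(g_{u_{n-1}})\bigr),\qquad i<\beta,\quad u=\{u_0<\dots<u_{n-1}\}\subseteq\lambda.
\]
Let $\tau_u$ be a code for the function sending $i$ to the decided value. Choose a closed set $I_u$ of size $\beta$ containing $u$ and the support of $\tau_u$. Choose also a bijection $w_u:\beta\to I_u$ with $w_u(k)=u_k$ for $k<n$.

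The next lemma is a polarized form of the higher dimensional $\Delta$-system lemmas of \cite{Shelah,DLM,LH}. A proof is given in the appendix.

\begin{lem}\label{delta}
Assume $\lambda\to(\beta^+)^{2n}_{2^\beta}$. For $u\in[\lambda]^n$, let $w_u$ be an injection of $\beta$ into the ordinals with $w_u(k)=u_k$ for $k<n$. Let $\chi$ color $[\lambda]^n$ with at most $2^\beta$ colors. Then there are subsets $H_0<\dots<H_{n-1}$ of $\lambda$ of order type $\beta$ and sets $a_\rho\subseteq n$ for $\rho<\beta$ such that $\chi$ is constant on $\prod_kH_k$, $a_k=\{k\}$ for $k<n$, and for $u,v\in\prod_kH_k$,
\[
w_u(\rho)=w_v(\rho')\iff\rho=\rho'\text{ and }u\res a_\rho=v\res a_\rho.
\]
\end{lem}

Let $\chi(u)$ record the following data, pulled back to $\beta$ along $w_u$: which members of $I_u$ are club coordinates, their tuples of codes, and the code $\tau_u$. These data are coded by a subset of $M_\beta$, so the lemma applies. For $u\in\prod_kH_k$, the poset
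\[
\R^*=\{p\circ w_u:p\in\R_{I_u}\}\subseteq M_\beta
\]
is then independent of $u$. So are the pulled back codes, which we denote by $\tau$ and $\bar r_\rho$.

For $k<n$ let $J_k=\{\rho<\beta:k\notin a_\rho\}$. If $u$ and $v$ differ exactly at $k$, then $w_u[J_k]=I_u\cap I_v$ is closed. Hence $p\res J_k\in\R^*$ for all $p\in\R^*$.

\begin{definition}
Let $Z=\prod_{k<n}Z_k$, where the $Z_k\in M_\beta$ are nonempty. A \emph{system on $Z$} is a family $\mathbf p=\langle p_z:z\in Z\rangle$ in $\R^*$ such that, whenever $z$ and $z'$ agree on $a_\rho$, the values $p_z(\rho)$ and $p_{z'}(\rho)$ are equal or both undefined. Systems are ordered coordinatewise.
\end{definition}

Identify each $Z_k$ with a subset of $H_k$, and let $I=\bigcup_{z\in Z}I_z$. By Lemma~\ref{delta} and $(*)$, the map $\mathbf p\mapsto\bigcup_zp_z\circ w_z^{-1}$ is an isomorphism from the systems on $Z$ onto $\R_I$. By Lemma~\ref{Rbasic}, fewer than $\beta$ dense open sets of systems have dense intersection.

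For $q\le p_z$, let $\mathbf p[z,q]$ be the system obtained by taking the union with $q\circ w_z^{-1}$ in $\R_I$. Its entry at $z$ is $q$. If $z'_k\ne z_k$, its entry at $z'$ differs from $p_{z'}$ only on $J_k$. In particular, for each dense open $D\subseteq\R^*$ and each $z$, the systems with $p_z\in D$ form a dense open set.

\begin{lem}\label{realize}
Let $\xi,\mu<\beta$. Let $\mathbf q$ be a system on $Z$ such that each $q_z$ is defined at all $k<n$ and reads $\tau$ at all $i\le\xi$. Then there are $\ell\in(\mu,\beta)$ and nodes $t_{k,x}\in T_k(\ell)$, for $k<n$ and $x\in Z_k$, such that for all $z\in Z$:
\begin{enumerate}
\item $\pi_k(q_z(k))\sqsubseteq t_{k,z_k}$ for all $k<n$;
\item $f_i(t_{0,z_0},\dots,t_{n-1,z_{n-1}})$ is the value of $\tau$ at $i$ read by $q_z$, for all $i\le\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The conclusion is a first order statement about $(M_\beta,\in,A_\beta)$ with parameters in $M_\beta$. Extend $G_\beta$ to a generic filter for $\PP$ that selects $\R$ at $\beta$ and contains both the condition corresponding to $\mathbf q$ and $\dot p_{\mathrm{tail}}$. In this extension the statement is true in $(M_\kappa,\in,A)$. It is witnessed by $\ell=\beta$ and $t_{k,x}=\pi_k(g_x)$, where $x$ is viewed as a member of $H_k$. Now apply Lemma~\ref{reflect}(1).
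\end{proof}

The following dichotomy will carry us through limit stages.

\begin{definition}
Let $r$ be a code for $\R^*$ and let $k<n$. A condition $p\in\R^*$ \emph{frees} $(r,k)$ if no two conditions $q,q'\le p$ with $q\res J_k=q'\res J_k$ read different values of $r$ at the same place. It \emph{binds} $(r,k)$ if none of its extensions frees $(r,k)$.
\end{definition}

Both properties pass to extensions, and the conditions that have one of them are dense.

\begin{lem}\label{separate}
Let $\mathbf p$ be a system on $Z$, and let $z,z'\in Z$ with $z_k\ne z'_k$. Suppose that $p_z$ binds $(r,k)$. Then the systems whose entries at $z$ and $z'$ read different values of $r$ at some place are dense below $\mathbf p$.
\end{lem}

\begin{proof}
The hypothesis passes to extensions of $\mathbf p$, so it suffices to find one such system. Take $q,q'\le p_z$ with $q\res J_k=q'\res J_k$ that read different values of $r$ at some $\zeta$. Put $\mathbf p^1=\mathbf p[z,p_z\wedge(q\res J_k)]$. Choose $s\le p^1_{z'}$ that reads $r$ at $\zeta$, and put $\mathbf p^2=\mathbf p^1[z',s]$.

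The condition $p^2_z$ extends $q\res J_k$ and agrees with $p_z$ outside $J_k$. So it is coherent with both $q$ and $q'$. One of these, say $q$, reads a value at $\zeta$ different from the one read by $s$. The system $\mathbf p^2[z,p^2_z\wedge q]$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
For (a), fix $q\in\R^*$ which is defined at all $k<n$ and reads a value $j$ of $\tau$ at $0$. Apply Lemma~\ref{realize}, with $\xi=0$, to the system whose only entry is $q$. This gives the roots of the strong subtrees. At any later stage, let $Z_k$ be the set of cells in the $k$th tree. For $x\in Z_k$ choose $s_{k,x}\sqsupseteq q(k)$ with $\pi_k(s_{k,x})=x$. Obtain $q_z$ from $q$ by replacing $q(k)$ with $s_{k,z_k}$ for each $k<n$. Since $a_k=\{k\}$, this is a system. Lemma~\ref{realize} extends the cells to a common level on which all tuples have color $j$. After $\beta$ stages we have the desired contradiction.

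For (b) and (c), we construct strong subtrees $T'_k$ with common levels $\ell_\xi$, $\xi<\beta$. Let $Z^\xi_k\subseteq T_k(\gamma_\xi)$ be the set of cells of stage $\xi$, and let $Z^\xi=\prod_kZ^\xi_k$. Here $\gamma_0=0$, $\gamma_{\xi+1}=\ell_\xi+1$, and the sequence of the $\gamma_\xi$ is continuous. We also construct systems $\mathbf p^\xi$ on $Z^\xi$ with the following invariants.
\begin{enumerate}[label=\textbf{I.\arabic*}]
\item\label{I1} Each $p^\xi_z$ has height $\gamma_\xi$, and $\pi_k(p^\xi_z(k))=z_k$ for $k<n$.
\item\label{I2} If $\xi'<\xi$ and $z\in Z^\xi$, then $p^\xi_z\le p^{\xi'}_{z\res\gamma_{\xi'}}$.
\end{enumerate}
The only entry of $\mathbf p^0$ has domain $n$ and empty values.

\smallskip
\noindent\textbf{The successor step.} Suppose we are given $\xi$, $\gamma_\xi$, $Z^\xi$ and $\mathbf p^\xi$ satisfying \ref{I1}, together with a bound $\mu<\beta$. Call a code \emph{active at $z\in Z^\xi$} if it occurs in $\bar r_\rho$ for some club coordinate $\rho\in\dom p^\xi_z$. By meeting fewer than $\beta$ dense open sets, and using Lemma~\ref{separate}, find a system $\mathbf q^\xi\le\mathbf p^\xi$ such that for all $z\in Z^\xi$:
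\begin{enumerate}[label=\textbf{S.\arabic*}]
\item\label{S1} $q^\xi_z$ reads $\tau$ at all $i\le\xi$.
\item\label{S2} If $r$ is active at $z$, then $q^\xi_z$ reads $r$ at all $\zeta<\gamma_\xi$, and it frees or binds $(r,k)$ for each $k<n$.
\item\label{S3} If $r$ is active at $z$, $p^\xi_z$ binds $(r,k)$, and $z'\in Z^\xi$ has $z'_k\ne z_k$, then $q^\xi_z$ and $q^\xi_{z'}$ read different values of $r$ at some place.
\end{enumerate}

Apply Lemma~\ref{realize} to $\mathbf q^\xi$, obtaining a level $\ell_\xi$ and nodes $t_{k,x}$. Take $\ell_\xi$ above $\mu$, above all lengths and maxima of values in $\mathbf q^\xi$, and above one witnessing place for each instance of \ref{S3}. Put $T'_k(\xi)=\{t_{k,x}:x\in Z^\xi_k\}$. This determines $Z^{\xi+1}$.

For $z\in Z^{\xi+1}$, obtain $p^{\xi+1}_z$ by raising $q^\xi_{z\res\gamma_\xi}$ to $\gamma_{\xi+1}$. At a coordinate $k<n$, use an extension that $\pi_k$ maps to $z_k$, chosen as a function of $z_k$ alone. At the other Cohen coordinates, pad with zeros. The result is a system satisfying the invariants.

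\smallskip
\noindent\textbf{Choosing the bounds.} Fix in advance a partial function $\Phi:M_\beta\to M_\beta$ that carries out the successor step on every input $(\xi,\gamma,Z,\mathbf p,\mu)$ of the above kind. Let $\Psi:M_\beta\to M_\beta$ be the partial function sending $(p,\rho,i,\zeta)$ to the value at $\zeta$ of the $i$th code of $\bar r_\rho$, as read by $p\in\R^*$. By Lemma~\ref{capture} and the $\beta$-c.c., there is a club $C\subseteq\beta$ in $V$ such that for all $\alpha\in C$, the set $M_\alpha$ is closed under $\Phi$ and $\Psi$, and $\Phi\res M_\alpha,\Psi\res M_\alpha\in V[G_\alpha]$. At stage $\xi$ we apply $\Phi$ with $\mu=\min(C\setminus(\gamma_\xi+1))$.

\smallskip
\noindent\textbf{The limit step.} For limit $\xi$ and $b\in Z^\xi$, let $p^\xi_b$ be the limit of $\langle p^{\xi'}_{b\res\gamma_{\xi'}}:\xi'<\xi\rangle$. The invariants and the agreement required of a system are inherited. It remains to check that $p^\xi_b$ is a condition, and this is automatic unless $\gamma_\xi\in E$.

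So suppose that $\gamma_\xi=\alpha\in E$. Since $\alpha$ is regular, $\xi=\alpha$. By the choice of the bounds, $\alpha\in C$. As $\alpha$ is inaccessible and $M_\alpha$ is closed under $\Phi$, every earlier stage belongs to $M_\alpha$. The sequence of earlier stages is definable over $(M_\alpha,\in,\Phi\res M_\alpha,C\cap\alpha)$. Therefore \emph{the construction below $\alpha$ belongs to $V[G_\alpha]$}, and so does the reading function $\Psi\res M_\alpha$. The tuple $b$ itself need not belong to $V[G_\alpha]$.

Fix a club coordinate $\rho\in\dom p^\alpha_b$, and write $\bar r_\rho=(r_0,\dots,r_{m-1})$. Note that $\rho<\alpha$. By \ref{S2} there is $\nu<\alpha$ such that $p^*=p^\nu_{b\res\gamma_\nu}$ has $\rho$ in its domain and frees or binds each pair $(r_i,k)$. Let
\[
B=\{b'\in Z^\alpha:b'\res\gamma_\nu=b\res\gamma_\nu\}.
\]
This is a product of $n$ sets. By \ref{S2}, for $b'\in B$ the precondition $p^\alpha_{b'}$ reads $r_i$ at all $\zeta<\alpha$. Call the resulting function $y_i(b')$. It belongs to $V[G_\alpha][b']$. To verify $(*)$, we must show that $\bar y=(y_0(b),\dots,y_{m-1}(b))$ is not forbidden.

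\begin{claim}\label{dependent}
If $m>n$, then $\bar y$ is not independent.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose first that $p^*$ frees $(r_i,k)$, and that $b',b''\in B$ differ only in coordinate $k$. For $\nu\le\xi<\alpha$, the entries of $\mathbf p^\xi$ at $b'\res\gamma_\xi$ and $b''\res\gamma_\xi$ extend $p^*$ and agree on $J_k$. Hence $y_i(b')=y_i(b'')$.

Suppose next that $p^*$ binds $(r_i,k)$. We show that $b_k\in V[G_\alpha][y_i(b)]$. For $\nu\le\xi<\alpha$, consider those $z\in Z^\xi$ such that every value of $r_i$ read by $q^\xi_z$ at a place below $\alpha$ agrees with $y_i(b)$. The tuple $b\res\gamma_\xi$ is one of them. By \ref{S3}, all of them have $k$th coordinate $b_k\res\gamma_\xi$. This defines $b_k$ from $y_i(b)$ and parameters in $V[G_\alpha]$.

Let $L$ be the set of $k<n$ such that $p^*$ binds $(r_i,k)$ for some $i$, and for $k\in L$ choose such an $i=i(k)$. Since $m>n$, some $i^*<m$ is not chosen. Define $b'\in B$ as follows. For $k\in L$ let $b'_k=b_k$. For $k\notin L$ let $b'_k$ be a member of $Z^\alpha_k\cap V[G_\alpha]$ extending $b_k\res\gamma_\nu$. Such a member is obtained by choosing an increasing sequence of cells inside $V[G_\alpha]$.

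For $k\notin L$, $p^*$ frees $(r_{i^*},k)$. Changing one coordinate at a time, we get
\[
y_{i^*}(b)=y_{i^*}(b')\in V[G_\alpha][\langle b_k:k\in L\rangle]\subseteq V[G_\alpha][\langle y_i(b):i\ne i^*\rangle].\qedhere
\]
\end{proof}

\begin{claim}\label{traceable}
If all the trees are binary, then $y_0(b)$ is traceable.
\end{claim}

\begin{proof}[Proof of the claim]
For $\zeta<\alpha$, let $F_\zeta$ be the set of values of $r_0$ at $\zeta$ read by entries of $\mathbf q^{\zeta+1}$. The sequence of these sets lies in $V[G_\alpha]$. In a binary tree the cells of stage $\xi$ correspond to the binary sequences of length $\xi$, so $|F_\zeta|\le|Z^{\zeta+1}|\le\sigma(\zeta)$. Since $\gamma_{\zeta+1}>\zeta$, \ref{S2} gives $y_0(b)(\zeta)\in F_\zeta$ for all $\zeta\ge\nu$.
\end{proof}

Suppose that $\bar y$ is forbidden. In case (b) we have $m>c\ge n$. In case (c), Claim~\ref{traceable} gives $m>d\ge n$. Either way, Claim~\ref{dependent} contradicts the independence of $\bar y$. So $p^\alpha_b$ is a condition, and the construction runs for $\beta$ stages.

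Finally, let $i\le\xi<\beta$ and $\bar t\in\prod_kT'_k(\xi)$. Then $f_i(\bar t)$ is the value of $\tau$ at $i$ read by $q^\xi_{\bar t\res\gamma_\xi}$. This condition extends $q^i_{\bar t\res\gamma_i}$, which already reads that value. So $f_i(\bar t)$ depends only on $\bar t\res\gamma_i$. The trees $T'_k$ are therefore tail cone homogeneous, contrary to the choice of $\beta$.
\end{proof}

\section{The polarized partition relation}\label{sec:pol}

The next lemma is the argument of Laver \cite{Laver} and Zhang \cite[Section 4]{Zhang}. We include a proof because we have tail cone homogeneity only for binary trees when $c<n\le d$.

\begin{lem}\label{polarized}
Let $\kappa$ be inaccessible. Assume $HL(n+1,\delta,\kappa)$ for all $\delta<\kappa$, and assume $HL^{tc}(m,{<}\kappa,\kappa)$ for the tree $2^{<\kappa}$ whenever $1\le m\le n$. Then $\Pol(n+1,\kappa)$ holds.
\end{lem}

\begin{proof}
Let $f:\Q_\kappa^{n+1}\to\delta$. A strong subtree of $2^{<\kappa}$ with levels $\ell_\xi$ is the range of an embedding $e$ with $\hgt(e(s))=\ell_{\hgt(s)}$. By \emph{refining} $f$ we mean composing it with embeddings $e_0,\dots,e_n$ of this kind that have common levels. It suffices to prove the conclusion for a refinement of $f$.

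Call $\bar x=(x_0,\dots,x_n)$ \emph{diagonal} if its heights are distinct and $x_j(\hgt(x_k))=0$ whenever $\hgt(x_k)<\hgt(x_j)$. Its \emph{type} is the permutation that orders the heights. The embeddings in a refinement preserve diagonality and type.

\begin{claim}
For each type, some refinement of $f$ is constant on the diagonal tuples of that type.
\end{claim}

\begin{proof}[Proof of the claim]
By symmetry, consider diagonal $\bar x$ with increasing heights. Obtain $\bar x^m$ by restricting $x_{m+1},\dots,x_n$ to $\hgt(x_m)$. By downward induction on $m\le n$, we refine $f$ so that $f(\bar x)$ depends only on $\bar x^m$. For $m=n$ there is nothing to do.

Suppose that $f(\bar x)=g(\bar x^{m+1})$, where $g:\Q_\kappa^{n+1}\to\delta$. For $\gamma<\kappa$, color each level $(n-m)$-tuple $\bar t$ by
\[
g_\gamma(\bar t)=\langle g(\bar s,\bar t):\bar s\in(2^{\le\gamma})^{m+1}\rangle.
\]
Each $g_\gamma$ has fewer than $\kappa$ colors. Take tail cone homogeneous strong subtrees, with levels $\ell_\xi$. Thin them to strong subtrees with a common level set $A$ in which the successor of each $\gamma\in A$ is at least $\ell_{\gamma+1}$. Let $e_{m+1},\dots,e_n$ be the corresponding embeddings, and let $e_0,\dots,e_m$ be any embeddings with level set $A$.

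Let $y_j=e_j(x_j)$, and let $\gamma'$ be the successor of $\hgt(y_m)$ in $A$. Then
\[
f(\bar y)=g(\bar y^{m+1})=g(y_0,\dots,y_m,\,y_{m+1}\res\gamma',\dots,y_n\res\gamma').
\]
For $j>m$, diagonality gives $y_j\res\gamma'=e_j((x_j\res\hgt(x_m))^\frown0)$. So $f(\bar y)$ depends only on $\bar x^m$.

When $m=0$, $f(\bar x)$ is a function of the level tuple $\bar x^0$. One application of $HL(n+1,\delta,\kappa)$ makes it constant.
\end{proof}

Apply the claim to each type in turn. The resulting refinement takes at most $(n+1)!$ values on diagonal tuples. Let $A_j=\{(n+1)\cdot\xi+j:\xi<\kappa\}$, and let $X_j$ be the set of binary sequences that have length in $A_j$ and vanish outside $A_j$. Each $X_j$ is the range of an embedding, so it has type $\eta_\kappa$. Every tuple in $X_0\times\dots\times X_n$ is diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use the poset $\PP$ of Section~\ref{sec:force}. The large cardinal assertions are Lemma~\ref{preserve}, and the negative assertions are Theorem~\ref{negative}. The positive assertions follow from Theorem~\ref{positive} and Lemma~\ref{polarized}.
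\end{proof}

In our models the polarized relation either holds with the best possible bound or fails strongly. We do not know whether anything in between can occur.

\begin{question}
Is it consistent that $\kappa$ is weakly compact and $\Pol(n,\kappa)$ fails, while the same relation holds with some larger finite number in place of $n!$?
\end{question}

\appendix

\section{Proof of Lemma~\ref{delta}}

For $s\in[\lambda]^{2n}$ and $x\subseteq2n$, let $s[x]$ consist of the elements of $s$ whose positions are in $x$. Color $s$ by the value of $\chi$ on its first $n$ elements, together with the set
\[
\{(x,y,\rho,\rho'): x,y\in[2n]^n,\ \rho,\rho'<\beta,\ w_{s[x]}(\rho)=w_{s[y]}(\rho')\}.
\]
There are at most $2^\beta$ colors. Let $H$ be homogeneous of order type $\beta^+$, and let $H_0<\dots<H_{n-1}$ be subsets of $H$ of order type $\beta$. Every subset of $H$ with at most $2n$ elements is an initial segment of a member of $[H]^{2n}$. So $\chi$ is constant on $\prod_kH_k$. Moreover, for $u,v\in\prod_kH_k$, the truth of $w_u(\rho)=w_v(\rho')$ depends only on $\rho$, $\rho'$ and the \emph{pattern} of $(u,v)$. The pattern records, for each $k$, whether $u_k<v_k$, $u_k=v_k$ or $u_k>v_k$.

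In particular, changing $u_k$ alone either always changes $w_u(\rho)$ or never does. Let $a_\rho$ be the set of $k$ for which it always does. Then $a_k=\{k\}$ for $k<n$. If $u\res a_\rho=v\res a_\rho$, then changing one coordinate at a time gives $w_u(\rho)=w_v(\rho)$.

Conversely, suppose that $w_u(\rho)=w_v(\rho')$, and let $k$ be such that $u_k\ne v_k$. We can choose $u',u'',v'\in\prod_jH_j$ such that $u'$ and $u''$ differ exactly at $k$, and both $(u',v')$ and $(u'',v')$ have the pattern of $(u,v)$. Then $w_{u'}(\rho)=w_{v'}(\rho')=w_{u''}(\rho)$, so $k\notin a_\rho$. This proves that $u\res a_\rho=v\res a_\rho$. It follows that $w_v(\rho)=w_u(\rho)=w_v(\rho')$, and so $\rho=\rho'$. \qed

\end{document}
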